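\documentclass[a4paper,twoside,10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{times,fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\1}{\mathbf 1}
\newcommand{\er}{\mathbb R}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Dd}{\mathcal D}
\newcommand{\Ll}{\mathcal L}
\newcommand{\Oo}{\mathcal O}
\newcommand{\He}{\mathrm{He}}
\newcommand{\ent}{\mathsf e}
\newcommand{\ww}{\mathsf w}
\newcommand{\Sym}{\mathsf S}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Sharp rates for the particle approximation of Lagrangian Stochastic Models with specular boundary condition}
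\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $N$-particle approximation, with bandwidth $\epsilon\to0$, of a specularly reflected Lagrangian stochastic model propagates chaos for all initial laws and all bounded measurable kernels if and only if $N\epsilon^d\to\infty$. Under a moment condition, the relative entropy per particle is at most of order $\epsilon^{2/3}+(N\epsilon^d)^{-1}$, and this order is attained. Kernels with linear growth are also treated, with a polynomial rate.
\end{abstract}

\section{Introduction}

We consider a particle with position $X$ and velocity $U$ that moves during a time interval $[0,T]$ in a bounded domain $\Dd\subset\er^d$, and is specularly reflected by the wall:
\begin{equation}\label{eq:model}
\left\{\begin{aligned}
&X_t=X_0+\int_0^tU_s\,ds,\qquad U_t=U_0+\int_0^tB[X_s,U_s;\rho_s]\,ds+\sigma W_t+K_t,\\
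&K_t=-2\sum_{0<s\le t}\big(U_{s^-}\cdot n_\Dd(X_s)\big)n_\Dd(X_s)\1_{\{X_s\in\partial\Dd\}},\\
&\rho_t\text{ is the density of }(X_t,U_t)\text{ for }0<t\le T.
\end{aligned}\right.
\end{equation}
Here $n_\Dd$ is the outward unit normal, $W$ is a Brownian motion, and $(X_0,U_0)$ has law $\mu_0$ and is independent of $W$. The drift is the average of a kernel $b:\er^d\times\er^d\to\er^d$ over the velocities present at the same position:
\begin{equation}\label{eq:B}
B[x,u;\nu]=\frac{\int b(u,v)\nu(x,v)\,dv}{\int\nu(x,v)\,dv},\qquad\text{with }0/0=0 .
\end{equation}
Such equations are simplified Lagrangian models of turbulent flows \cite{BJT}. For a bounded kernel $b=b(v)$, Bossy and Jabir \cite{BJ15} solved \eqref{eq:model} when $\mu_0$ has a weighted $L^2$ density lying between two positive functions of $|u|$. The unbounded kernel $b(u,v)=v-u$ gives the kinetic Fokker--Planck equation with local alignment. Without walls, this equation has weak solutions \cite{KMT} and classical solutions near equilibrium \cite{Choi}; see \cite{WZH} for related particle systems.

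The particle system that we study is the one of \cite{BJ18}. Let $Z^i=(X^i,U^i)$, $1\le i\le N$, start from independent points of law $\mu_0$, be driven by independent Brownian motions $W^i$, and solve
\begin{equation}\label{eq:particles}
X^i_t=X^i_0+\int_0^tU^i_s\,ds,\qquad U^i_t=U^i_0+\int_0^tB_\epsilon[Z^i_s;\mu^N_s]\,ds+\sigma W^i_t+K^i_t,\qquad \mu^N_t=\frac1N\sum_{j=1}^N\delta_{Z^j_t},
\end{equation}
where $K^i$ is the reflection term of the $i$th particle and
\begin{equation}\label{eq:Beps}
B_\epsilon[x,u;\nu]=\frac{\int b(u,v)\beta_\epsilon(y)\phi_\epsilon(x-y)\,\nu(dy,dv)}{\int\beta_\epsilon(y)\phi_\epsilon(x-y)\,\nu(dy,dv)+\epsilon},\qquad\phi_\epsilon=\epsilon^{-d}\phi(\cdot/\epsilon).
\end{equation}
The function $\phi$ is a mollifier and $\beta_\epsilon$ is a cut-off near the wall.

The main theorem of \cite{BJ18} states that \eqref{eq:particles} is chaotic for the weak topology when $N\to\infty$ first and $\epsilon\to0$ afterwards. It gives no rate. It assumes that $b=b(v)$ is bounded and continuous, and it strengthens the conditions of \cite{BJ15} on $\mu_0$. The whole space and the half-space had been treated in \cite{BJT,BJ11}. The rates that we know of for drifts of this conditional type concern non-degenerate noise and are logarithmic in $N$ \cite{JLR,Arn}. The closest result is that of Arnese \cite{Arn}, who bounds the total variation distance for $k$ particles by $C\sqrt k(\log N)^{-c}$, for smooth bounded coefficients and regular initial densities. Kinetic models and unbounded kernels are pointed out there as not covered. For drifts that depend on the local value of the density, polynomial entropy bounds were recently obtained in \cite{BM}.

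Theorem \ref{thm:main} below gives propagation of chaos in relative entropy, jointly in $(\epsilon,N)$ and for every initial law, with a polynomial rate under a moment condition. Theorem \ref{thm:sharp} shows that the range of parameters and the rate are optimal. Theorem \ref{thm:linear} extends well-posedness and polynomial convergence to kernels with linear growth.

\begin{remark}[About the method]
We follow the relative entropy approach of \cite{JW,La18,La23}. The use of information inequalities to cancel the denominator in \eqref{eq:B} appears in \cite{Arn}. The constant of the Gronwall argument there blows up as the regularization is removed, and the point of Proposition \ref{prop:drift} is that ours does not. Proposition \ref{prop:reg} combines a comparison with the free Gaussian flow over short times, in the spirit of \cite{DR}, with the mirror extension used for kinetic equations, for instance in \cite{DGY}. Lemma \ref{lem:stone} is a form of Stone's covering argument \cite{Stone}.
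\end{remark}

\begin{remark}[About what is not proved]
For a fixed number $k$ of particles, our upper and lower bounds differ by a factor of at most $C(\log N)^{1/3}$. Optimality refers to the worst case over the data, and smoother data may converge faster. We do not claim that the exponent in Theorem \ref{thm:linear} is optimal. The approximation of the mean no-permeability condition, raised in \cite{BJ18}, is not addressed.
\end{remark}

\paragraph{Notation.}
We write $z=(x,u)$, $Z=(X,U)$, $\varsigma(x)=\operatorname{dist}(x,\partial\Dd)$, $\Theta(a)=\min\{1,a\}$ and
\[
\eta=\min\{1,(N\epsilon^d)^{-1}\},\qquad 0<\epsilon\le1 .
\]
The law of $(X,U,K)$ on $\mathcal C([0,T];\overline\Dd)\times\mathbb D([0,T];\er^d)^2$ is $\PP$, and the law of the first $k$ such triples in \eqref{eq:particles} is $\PP^{\epsilon,N}_k$. Functions on $\Dd\times\er^d$ are extended by zero, and
\[
[f]_\delta=\|f\1_{\{\varsigma\le\delta\}}\|_2+\sup_{|h|\le\delta}\|f(\cdot-h,\cdot)-f\|_2\le3\|f\|_2 .
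\]
The relative entropy is $H$, and $H_t$ is its value for paths restricted to $[0,t]$. The Hellinger distance is $\He(\mu,\nu)=\|\sqrt\mu-\sqrt\nu\|_2$. We use Pinsker's inequality and the standard bounds
\begin{equation}\label{eq:info}
\He^2\le H,\qquad\mu(G)\le2\nu(G)+2\He^2(\mu,\nu)\ \text{ if }0\le G\le1,\qquad\mu(G)\le H(\mu|\nu)+\log\nu(e^G).
\end{equation}
Let $Q$ be an exchangeable law of $N$ variables, with marginals $Q_k$, and let $h_k=H(Q_k|\nu^{\otimes k})$. By the chain rule and Jensen's inequality, $h_{k+1}-h_k=H(Q_{k+1}|Q_k\otimes\nu)$ is nondecreasing in $k$. Hence
\begin{equation}\label{eq:chain}
h_1\le\frac{h_k}k\le\frac{h_N}N,\qquad H(Q_{k+1}|Q_k\otimes\nu)\le\frac{h_N}{N-k}.
\end{equation}
The positive constants $c,C$ may change from line to line, and never depend on $\epsilon$, $N$ or $k$.

\section{Main results}

\paragraph{Hypotheses.} We denote by $(A)$ the following three conditions.
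\begin{description}
\item[\textit{A-(i)}] $\Dd$ is open and bounded with $\mathcal C^3$ boundary, $\sigma>0$, and $\mu_0$ is a probability measure on $\Dd\times\er^d$.
\item[\textit{A-(ii)}] $\phi$ is a bounded probability density that vanishes outside the ball of radius $R\ge1$ centered at $0$. Either $\beta_\epsilon=\1_{\{\varsigma>\epsilon\}}$, as in \cite{BJ18}, or $\beta_\epsilon\equiv1$.
\item[\textit{A-(iii)}] $b$ is Borel and bounded.
\end{description}

\begin{theorem}\label{thm:main}
Assume $(A)$. Equation \eqref{eq:model} has a weak solution, unique in law, and for $1\le k\le N$,
\begin{equation}\label{eq:main}
\frac1kH\big(\PP^{\epsilon,N}_k\,\big|\,\PP^{\otimes k}\big)\le C\big(\eta+\omega(\epsilon)\big),\qquad\omega(\epsilon):=\epsilon+\int_0^T[\sqrt{\rho_t}]^2_{R\epsilon}\,dt\xrightarrow[\epsilon\to0]{}0,
\end{equation}
where $C$ depends only on $T,\sigma,\Dd,\phi$ and $\|b\|_\infty$. In particular, $\PP^{\epsilon,N}_k\to\PP^{\otimes k}$ in total variation whenever $\epsilon\to0$ and $N\epsilon^d\to\infty$. If $\int|u|^q\,d\mu_0\le M$ for some $q>4$, then, with $C$ depending also on $q$ and $M$,
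\begin{equation}\label{eq:rate}
\frac1kH\big(\PP^{\epsilon,N}_k\,\big|\,\PP^{\otimes k}\big)\le C\Big(\epsilon^{2/3}+\frac1{N\epsilon^d}\Big).
\end{equation}
\end{theorem}

The hypotheses of \cite{BJ18} imply $(A)$ and a moment of order $q>d+3$, so \eqref{eq:rate} holds under them. The choice $\epsilon=N^{-3/(3d+2)}$ gives
\[
\|\PP^{\epsilon,N}_k-\PP^{\otimes k}\|_{\rm TV}\le C\sqrt k\,N^{-1/(3d+2)} .
\]

\begin{theorem}\label{thm:sharp}
Fix $T,\sigma,\Dd,\phi,\beta_\epsilon$ as in $(A)$.
\begin{enumerate}
\item[(a)] Let $\epsilon_N\to0$ with $\liminf N\epsilon_N^d<\infty$. There are a smooth bounded kernel $b=b(v)$ and a law $\mu_0$, satisfying the hypotheses of \cite{BJ18}, such that $\PP^{\epsilon_N,N}_1$ does not converge weakly to $\PP$.
\item[(b)] Suppose that $\phi$ is continuous and $\phi(0)>0$. Let $\mathcal H_k$ be the supremum of $\frac1kH(\PP^{\epsilon,N}_k|\PP^{\otimes k})$ over all $b$ and $\mu_0$ with $|b|\le1$ and $\int|u|^5d\mu_0\le1$. There is $\epsilon_0>0$ such that, for $\epsilon\le\epsilon_0$, $N\ge2$ and $1\le k\le N$,
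\[
c(\epsilon^{2/3}+\eta)\le\mathcal H_N\le C(\epsilon^{2/3}+\eta),\qquad
c\Big(\epsilon^{2/3}+\frac{\eta}{\log^{1/3}(2/\eta)}\Big)\le\mathcal H_k\le\mathcal H_N .
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:linear}
Assume A-(i) and A-(ii), with $\beta_\epsilon\equiv1$ and $\phi$ bounded away from zero near $0$. Let $b$ be Borel with $|b(u,v)|\le L(2+|u|+|v|)$, and let $\int e^{\alpha|u|^2}d\mu_0<\infty$ for some $\alpha>0$. Then \eqref{eq:model} has a weak solution, unique in law among those with $\int_0^T\EE|U_t|^2dt<\infty$. There is $\gamma>0$, depending on $T$ and the data, such that
\[
\frac1kH\big(\PP^{\epsilon,N}_k\,\big|\,\PP^{\otimes k}\big)\le C(\epsilon+\eta)^\gamma,\qquad1\le k\le N .
\]
\end{theorem}

We rely on the following facts about the equation without drift.

\begin{proposition}[see {\cite[Theorem 2.1]{BJ15} and \cite[Appendix A.1]{BJ18}}]\label{prop:known}
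Assume A-(i) and $b=0$. From any point of $\Dd\times\er^d$, equation \eqref{eq:model} has a pathwise unique solution, and it hits $\partial\Dd$ finitely many times in $[0,T]$. If $\mu_0=\mathrm{Unif}(\Dd)\otimes\mathcal N(0,sI)$, then $Z_t$ has law $\mathrm{Unif}(\Dd)\otimes\mathcal N(0,(s+\sigma^2t)I)$.
\end{proposition}

All solutions are understood to hit the wall finitely many times. A \emph{confined process with drift $\xi$} is a solution of the first two lines of \eqref{eq:model} in which $B[Z_s;\rho_s]$ is replaced by a progressive process $\xi_s$ with $\EE\int_0^T|\xi_s|^2ds<\infty$.

\begin{corollary}\label{cor:girsanov}
For a confined process and $t>0$, $Z_t$ has a density on $\Dd\times\er^d$. For bounded Borel $V$, there is a unique law $\PP_V$ of a confined process with drift $V(t,Z_t)$ and initial law $\mu_0$. System \eqref{eq:particles} is weakly well posed in the settings of Theorems \ref{thm:main} and \ref{thm:linear}. Finally, let $\QQ$ be the joint law of $k$ confined processes with drifts $\xi^i$, independent Brownian motions and initial law $\mu_0^{\otimes k}$, and let $(\mathcal G_t)$ be the filtration generated by these $k$ processes. Then
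\begin{equation}\label{eq:girsanov}
H_t(\QQ|\PP_V^{\otimes k})=\frac1{2\sigma^2}\sum_{i=1}^k\int_0^t\EE\big|\EE[\xi^i_s|\mathcal G_s]-V(s,Z^i_s)\big|^2ds .
\end{equation}
\end{corollary}

The proof of this corollary is in the appendix. The next three sections prove the three theorems.

\section{Proof of Theorem \ref{thm:main}}

The proof has two main steps. The first is a static estimate of the error made by $B_\epsilon$ on a sample that need not be independent. The second controls the bias term of this estimate, up to the wall.

\begin{proposition}\label{prop:drift}
Assume $(A)$. Let $\rho$ be a probability density on $\Dd\times\er^d$. Let $(Z^1,\dots,Z^N)$ have an exchangeable law $Q$ and empirical measure $\mu^N$, and set $\ent=\frac1NH(Q|\rho^{\otimes N})$. Then
\[
\EE\big|B_\epsilon[Z^1;\mu^N]-B[Z^1;\rho]\big|^2\le C\|b\|_\infty^2\big(\ent+[\sqrt\rho]^2_{R\epsilon}+\epsilon+\eta\big),
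\]
where $C$ depends only on $|\Dd|$ and $\|\phi\|_\infty$.
\end{proposition}

\begin{proposition}\label{prop:reg}
Let $Z$ be a confined process with drift $\xi$ and densities $\rho_t$. Set $\Lambda_t=1+|\xi_t|+|U_t|^2$, and suppose that $\sup_{t\le T}\EE\Lambda_t^p\le M$ for some $p>2$. Then, with $C$ depending only on $T,\sigma,\Dd,p,M$,
\[
[\sqrt{\rho_t}]^2_\delta\le C\big(\delta^{2/3}+\delta\,t^{-3/2}\big),\qquad\delta>0,\quad0<t\le T .
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Existence and uniqueness are proved in Section \ref{sec:wp}. Let $\ent(t)=\frac1NH_t(\PP^{\epsilon,N}_N|\PP^{\otimes N})$, which is finite by \eqref{eq:girsanov}. The entropy of the time-$t$ marginals is at most $N\ent(t)$. Thus \eqref{eq:girsanov} and Proposition \ref{prop:drift} give
\[
\ent(t)\le C\int_0^t\big(\ent(s)+[\sqrt{\rho_s}]^2_{R\epsilon}+\epsilon+\eta\big)\,ds .
\]
Gronwall's lemma and \eqref{eq:chain} yield the inequality in \eqref{eq:main}. Translations are continuous in $L^2$, so $\omega(\epsilon)\to0$ by dominated convergence.

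Reflections preserve $|U|$, so It\^o's formula propagates the moment of order $q$. Proposition \ref{prop:reg} then applies with $p=q/2$, and
\[
\omega(\epsilon)\le C\epsilon^{2/3}+C\int_0^T\Theta(\epsilon t^{-3/2})\,dt\le C\epsilon^{2/3}.\qedhere
\]
\end{proof}

\subsection{The nonlinear equation}\label{sec:wp}

\begin{lemma}\label{lem:elem}
Let $r>0$. If $m,m'\in\er^d$ satisfy $|m|\le r$ and $|m'|\le r'$, then
\begin{equation}\label{eq:quot}
\Big|\frac{m'}{r'}-\frac mr\Big|\le\min\Big\{2,\frac{|m'-m|+|r'-r|}r\Big\}.
\end{equation}
If $f,g\ge0$ are integrable, $r=\int f$ and $\delta=\int|f-g|$, then
\begin{equation}\label{eq:hel}
r\,\Theta(\delta/r)^2\le6\|\sqrt f-\sqrt g\|_2^2 .
\end{equation}
\end{lemma}

\begin{proof}
For \eqref{eq:quot}, write the difference as $\frac{m'-m}r+\frac{m'}{r'}\frac{r-r'}r$. For \eqref{eq:hel}, let $D=\|\sqrt f-\sqrt g\|_2^2$. The Cauchy--Schwarz inequality gives $\delta^2\le2D\int(f+g)\le2D(2r+\delta)$. If $\delta\le r$, then $\delta^2/r\le6D$. If $\delta>r$, then $r<\delta\le6D$.
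\end{proof}

Applying the lemma for each $x$, we obtain for two probability densities $\nu,\nu'$
\begin{equation}\label{eq:stab}
\int\big|B[z;\nu]-B[z;\nu']\big|^2\nu(z)\,dz\le24\|b\|^2_\infty\He^2(\nu,\nu').
\end{equation}
For a path law $\QQ$ with marginal densities $\nu_t$, let $\Psi\QQ=\PP_V$ with $V(t,z)=B[z;\nu_t]$. Solutions of \eqref{eq:model} are the fixed points of $\Psi$. Let $\He_s$ be the Hellinger distance between time-$s$ marginals. By \eqref{eq:girsanov}, the second bound in \eqref{eq:info}, and \eqref{eq:stab},
\begin{equation}\label{eq:picard}
H_t(\Psi\QQ|\Psi\QQ')\le C\int_0^t\big(\He_s^2(\QQ,\QQ')+\He_s^2(\Psi\QQ,\QQ)\big)\,ds .
\end{equation}
For two fixed points this gives $H_t\le C\int_0^tH_s\,ds$, which proves uniqueness.

For existence, let $\QQ_0$ be the driftless law, $\QQ_{n+1}=\Psi\QQ_n$, and $d_n(t)=H_t(\QQ_{n+1}|\QQ_n)$. By \eqref{eq:picard}, $d_n(t)\le C\int_0^t(d_{n-1}+d_n)$. Gronwall's lemma and an induction give $d_n(T)\le C^{n+1}/n!$. Hence $\QQ_n$ converges in Hellinger distance to a law $\PP$, which has marginal densities. Taking $\QQ=\QQ_n$ and $\QQ'=\PP$ in \eqref{eq:picard} shows that $\Psi\PP=\PP$.

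\subsection{The error on the drift}

\begin{proof}[Proof of Proposition \ref{prop:drift}]
We may assume $|b|\le1$, $\ent<\infty$ and $N\ge3$. Set $\bar\rho(x)=\int\rho(x,v)dv$, $\kappa_x(y)=\beta_\epsilon(y)\phi_\epsilon(x-y)$ and $\bar\kappa=\|\phi\|_\infty\epsilon^{-d}$. With $\hat b=(b,1)\in\er^{d+1}$, define
\[
S(z;\nu)=\int\hat b(u,v)\kappa_x(y)\,\nu(dy,dv),\qquad S_0(z)=\int\hat b(u,v)\rho(x,v)\,dv .
\]

\emph{Splitting the sample.} Let $n=\lfloor(N-1)/2\rfloor$, so that $N/4\le n\le N/2$. Let $I_1,I_2$ be disjoint subsets of $\{2,\dots,N\}$ of size $n$, with empirical measures $\mu_{I_1},\mu_{I_2}$. At most two indices are left out, and each contributes at most $\sqrt2(\bar\kappa+\bar\rho(x))/N$ to $S(z;\mu^N)-S_0(z)$. By \eqref{eq:quot} and the subadditivity of $\Theta$, when $\bar\rho(x)>0$,
\begin{equation}\label{eq:split}
\big|B_\epsilon[z;\mu^N]-B[z;\rho]\big|\le2\sum_{l=1}^2\Theta\Big(\frac{|S(z;\mu_{I_l})-S_0(z)|}{\bar\rho(x)}\Big)+2\Theta\Big(\frac{\epsilon+3\bar\kappa/N}{\bar\rho(x)}\Big)+\frac6N .
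\end{equation}
Let $I$ be $I_1$ or $I_2$. By \eqref{eq:info} and \eqref{eq:chain}, for any Borel $G$ with $0\le G\le1$,
\begin{equation}\label{eq:decouple}
\EE\,G(Z^1,Z^I)\le2\,\EE\int G(z,Z^I)\rho(z)\,dz+4\ent .
\end{equation}
We apply this to the square of each $\Theta$ term in \eqref{eq:split}. Since $r\Theta(a/r)^2\le a$, the last such term contributes at most $2|\Dd|(\epsilon+3\bar\kappa/N)+4\ent$. It remains to bound
\[
J=\int\EE\,\Theta\Big(\frac{|S(z;\mu_I)-S_0(z)|}{\bar\rho(x)}\Big)^2\rho(z)\,dz .
\]

\emph{A martingale decomposition.} Relabel $I$ as $\{1,\dots,n\}$. Let $f_j$ be the conditional density of $Z^j$ given $Z^1,\dots,Z^{j-1}$, and let $\bar f=\frac1n\sum_jf_j$. Convexity, the chain rule and \eqref{eq:chain} give
\begin{equation}\label{eq:fbar}
\EE\,\He^2(\bar f,\rho)\le\frac1n\sum_j\EE\,H(f_j|\rho)=\frac1nH(Q_n|\rho^{\otimes n})\le\ent .
\end{equation}
Set $\bar f^\epsilon(x,v)=\int\kappa_x(y)\bar f(y,v)dy$ and $\delta(x)=\int|\bar f^\epsilon(x,v)-\rho(x,v)|dv$. Then $|S(z;\bar f)-S_0(z)|\le\sqrt2\,\delta(x)$.

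Fix $z$. The variables $\Delta_j=S(z;\delta_{Z^j})-S(z;f_j)$ are martingale differences. Their conditional second moments are at most $2\bar\kappa\alpha_j$, where $\alpha_j=\int\kappa_x(y)f_j(y,v)\,dy\,dv$ is predictable. Therefore the stopped sum
\[
D=\frac1n\sum_j\Delta_j\1_{\{\alpha_1+\dots+\alpha_j\le2n\bar\rho(x)\}}\qquad\text{satisfies}\qquad\EE|D|^2\le\frac{4\bar\kappa\bar\rho(x)}n .
\]
We have $\frac1n\sum_j\alpha_j\le\bar\rho(x)+\delta(x)$. So $D=S(z;\mu_I)-S(z;\bar f)$ on the event $\{\delta(x)\le\bar\rho(x)\}$. On this event and on its complement,
\[
\Theta\Big(\frac{|S(z;\mu_I)-S_0(z)|}{\bar\rho(x)}\Big)\le\frac{|D|}{\bar\rho(x)}+\sqrt2\,\Theta\Big(\frac{\delta(x)}{\bar\rho(x)}\Big).
\]
Squaring, integrating and using \eqref{eq:hel}, we get
\[
J\le\frac{8\bar\kappa|\Dd|}n+24\,\EE\,\He^2(\bar f^\epsilon,\rho).
\]

\emph{The bias.} The triangle inequality in $L^2(\phi_\epsilon(h)dh)$ gives
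\[
\big|\sqrt{\bar f^\epsilon(x,v)}-\sqrt{\rho(x,v)}\big|^2\le\int\phi_\epsilon(h)\Big|\sqrt{(\beta_\epsilon\bar f)(x-h,v)}-\sqrt{\rho(x,v)}\Big|^2dh .
\]
Hence $\He(\bar f^\epsilon,\rho)\le\He(\bar f,\rho)+[\sqrt\rho]_{R\epsilon}$. Together with \eqref{eq:fbar}, this proves the claim with $(N\epsilon^d)^{-1}$ in place of $\eta$. The left-hand side of the claim is at most $4$, so $\eta$ may be used instead.
\end{proof}

\subsection{The regularity of the density}

We use the following inequality, proved in the appendix. Norms are those of $L^2(\Dd\times\er^d)$.

\begin{lemma}\label{lem:trace}
If $f,\nabla_xf\in L^2(\Dd\times\er^d)$, then $[f]_\delta^2\le C\delta\|f\|_2(\|f\|_2+\|\nabla_xf\|_2)$, with $C$ depending only on $\Dd$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{prop:reg}]
We may assume $p\le4$. We will write $\sqrt{\rho_t}$ as a superposition of smooth functions, obtained by letting the particle and its mirror image fly freely during the last $r$ units of time.

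\emph{The mirror image.} In a sufficiently thin collar of $\partial\Dd$ in $\overline\Dd$, the field $n=-\nabla\varsigma$ is a $\mathcal C^1$ extension of $n_\Dd$. There we set
\[
x^*=x+2\varsigma(x)n(x),\qquad u^*=u-2(u\cdot n(x))n(x),\qquad z^*=(x^*,u^*).
\]
We take the collar thin enough that $\operatorname{dist}(x^*,\Dd)=\varsigma(x)$. Let $\chi_0\in\mathcal C^1(\overline\Dd;[0,1])$ be supported in the collar and equal to $1$ on $\partial\Dd$, and let $\chi=\chi_0^4$. For $f$ smooth on $\er^{2d}$, put
\[
\Sym f(z)=f(z)+\chi(x)f(z^*).
\]
On $\partial\Dd$ we have $\Sym f(x,u)=\Sym f(x,u^*)$, so $\Sym f(Z_t)$ does not jump.

Let $\Ll=u\cdot\nabla_x+\frac{\sigma^2}2\Delta_u$. The map $u\mapsto u^*$ is orthogonal, and $(D_xx^*)u=u^*+2\varsigma\,(Dn)u$. It follows that
\begin{equation}\label{eq:comm}
(\Ll\Sym-\Sym\Ll)f(z)=(u\cdot\nabla\chi)f(z^*)+\chi\Big(2\varsigma\,((Dn)u)\cdot\nabla_xf(z^*)+((D_xu^*)u)\cdot\nabla_uf(z^*)\Big),
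\end{equation}
where $|(D_xu^*)u|\le C|u|^2$ and $|\nabla\chi|\le C\chi_0^3$.

\emph{The free flight.} The transition density associated with $\Ll$ on $\er^{2d}$ is
\[
\Gamma_r(z,z')=r^{-2d}\Gamma(\zeta),\qquad\zeta=\Big(\frac{x'-x-ru}{r^{3/2}},\frac{u'-u}{r^{1/2}}\Big),
\]
where $\Gamma$ is a fixed non-degenerate Gaussian density. It solves $\partial_r\Gamma_r=\Ll_z\Gamma_r$. In pointwise bounds relative to $\Gamma_r$, each derivative in $u$ costs a factor $Cr^{-1/2}(1+|\zeta|)$, and each derivative in $x$ or $x'$ costs $Cr^{-3/2}(1+|\zeta|)$.

Fix $t$. For $0<r\le t$ and $z'\in\Dd\times\er^d$, define
\[
g_r(z')=\EE\big[\Sym\Gamma_r(\cdot,z')(Z_{t-r})\big]>0 .
\]
By It\^o's formula, $r\mapsto g_r(z')$ is locally absolutely continuous on $(0,t]$, with derivative
\begin{equation}\label{eq:gdot}
\dot g_r(z')=-\EE\big[\big(\Ll\Sym-\Sym\Ll+\xi_{t-r}\cdot\nabla_u\Sym\big)\Gamma_r(\cdot,z')(Z_{t-r})\big].
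\end{equation}
For fixed $r$, we may differentiate this in $x'$ under the expectation. The only term that is too singular at first sight is the one containing $\nabla_x$ in \eqref{eq:comm}. But $x'\in\Dd$, so with $\zeta$ evaluated at $(z^*,z')$,
\begin{equation}\label{eq:gain}
\varsigma(x)\le|x'-x^*|\le r|u|+r^{3/2}|\zeta| .
\end{equation}

To collect the terms, fix $r$ and take two copies of the probability space. On the first, use the underlying probability and set $(\tilde Z,\tilde\Lambda)=(Z_{t-r},\Lambda_{t-r})$. On the second, weight the probability by $\chi(X_{t-r})$ and set $(\tilde Z,\tilde\Lambda)=(Z^*_{t-r},\Lambda_{t-r}/\chi_0(X_{t-r}))$. The resulting measure $\pi$ on the union of the two copies has mass at most $2$. It satisfies $g_r(z')=\int\Gamma_r(\tilde Z,z')d\pi$ and, because $p\le4$, $\int\tilde\Lambda^pd\pi\le2M$.

Let $a(z')$ and $a_1(z')$ be the averages of $\tilde\Lambda(1+|\zeta|)^3$ and of $1+|\zeta|$ under the probability measure $\Gamma_r(\tilde Z,z')\,d\pi/g_r(z')$. From \eqref{eq:comm}--\eqref{eq:gain},
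\begin{equation}\label{eq:point}
|\dot g_r|\le Cr^{-1/2}g_ra,\qquad|\nabla_{x'}\dot g_r|\le Cr^{-2}g_ra,\qquad|\nabla_{x'}g_r|\le Cr^{-3/2}g_ra_1 .
\end{equation}
The Gaussian density $\Gamma$ has all moments. Jensen's inequality and integration in $z'$ thus give $\int g_ra^p\le C$, and $\int g_ra_1^m\le C_m$ for every $m\ge1$. Since $p>2$, H\"older's inequality gives $\int g_ra^2a_1^2\le C$. Now set $F_r=\partial_r\sqrt{g_r}=\dot g_r/(2\sqrt{g_r})$. By \eqref{eq:point},
\begin{equation}\label{eq:Fr}
\|F_r\|_2\le Cr^{-1/2},\qquad\|\nabla_{x'}F_r\|_2\le Cr^{-2},\qquad\|\sqrt{g_t}\|_2\le\sqrt2,\qquad\|\nabla_{x'}\sqrt{g_t}\|_2\le Ct^{-3/2}.
\end{equation}

\emph{Summing the scales.} By the first bound in \eqref{eq:Fr}, $\sqrt{g_r}$ converges in $L^2$ as $r\to0$. For $f\in\mathcal C_c(\Dd\times\er^d)$, the integral $\int fg_r$ tends to $\EE[\Sym f(Z_t)]$. This equals $\EE f(Z_t)$ because $x^*\notin\Dd$. So the limit is $\sqrt{\rho_t}$, and
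\[
\sqrt{\rho_t}=\sqrt{g_t}-\int_0^tF_r\,dr .
\]
Lemma \ref{lem:trace} and \eqref{eq:Fr} give
\[
[\sqrt{\rho_t}]_\delta\le C\delta^{1/2}t^{-3/4}+C\int_0^t\min\{r^{-1/2},\delta^{1/2}r^{-5/4}\}\,dr .
\]
Splitting at $r=\delta^{2/3}$ shows that the last integral is at most $6\delta^{1/3}$.
\end{proof}

\section{Proof of Theorem \ref{thm:sharp}}

The upper bounds follow from Theorem \ref{thm:main} and \eqref{eq:chain}. The lower bounds come from three examples, all with $|b|\le1$. The drift of particle $i$ is $\xi^i=\sum_j\ww_{ij}b(U^i,U^j)$, where
\[
\ww_{ij}=\frac{\beta_\epsilon(X^j)\phi((X^i-X^j)/\epsilon)}{\sum_l\beta_\epsilon(X^l)\phi((X^i-X^l)/\epsilon)+N\epsilon^{d+1}},\qquad\sum_j\ww_{ij}\le1 .
\]

\begin{lemma}\label{lem:stone}
If $\phi\ge c_0>0$ on the ball of radius $r_0$ centered at $0$, then $\sum_i\beta_\epsilon(X^i)\ww_{ij}\le C$ for every $j$ and every configuration, with $C$ depending only on $\phi$.
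\end{lemma}

\begin{proof}
Partition the ball of radius $R\epsilon$ around $X^j$ into a bounded number of cells of diameter less than $r_0\epsilon$. If a cell contains $m$ particles with $\beta_\epsilon(X^i)=1$, each of them has $\ww_{ij}\le\|\phi\|_\infty/(c_0m)$.
\end{proof}

We use two consequences of \eqref{eq:girsanov}. First, on $[0,t]$, any $j$ particles have entropy at most $jt/(2\sigma^2)$ with respect to independent driftless ones. The same holds for the nonlinear process, with $j=1$. We call this the \emph{short-time bound}. Second, by the Cauchy--Schwarz inequality, for any bounded $\varphi$ and $t_0\le T$,
\begin{equation}\label{eq:test}
H(\PP^{\epsilon,N}_1|\PP)\ge\frac1{2\sigma^2}\int_0^{t_0}\frac{\big(\EE[\varphi(Z^1_t)(B[Z^1_t;\rho_t]-\xi^1_t)\cdot e_1]\big)^2}{\EE\,\varphi(Z^1_t)^2}\,dt .
\end{equation}
Below, $a>0$ is a small parameter. The symbol $o(1)$ denotes a quantity that tends to $0$ with $a$, uniformly in $N$, in $\epsilon\le\epsilon_0$, and in the other parameters within their stated ranges. We set $\nu_1=\mathrm{Unif}(\Dd)\otimes\mathcal N(0,sI)$, with $s$ chosen so that $\int|u|^5d\nu_1=1$.

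\subsection{The term $\epsilon^{2/3}$}\label{sec:low1}

Assume the hypotheses of (b). Take $\mu_0=\delta_{(x_0,0)}$ with $x_0\in\Dd$, $b=\sgn(v_1)e_1$ and $\varphi(z)=\sgn((x-x_0)\cdot e_1)$. Let $0<t\le a\epsilon^{2/3}$ and $s_j=\sgn(U^j_t\cdot e_1)$.

The wall is reached before time $t$ with probability $o(1)$. By the short-time bound, the laws of $Z_t$ and of $(Z^1_t,Z^2_t)$ are therefore within $o(1)$, in total variation, of those of one and of two independent free Gaussian particles. For a free particle, the first coordinates of $X_t-x_0$ and $U_t$ have correlation $\sqrt3/2$. The product of their signs thus has mean $\frac2\pi\arcsin\frac{\sqrt3}2=\frac23$. Hence
\[
\EE[\varphi(Z^1_t)B[Z^1_t;\rho_t]\cdot e_1]=\EE[\varphi(Z_t)\sgn(U_t\cdot e_1)]+o(1)=\tfrac23+o(1).
\]
Moreover, $|X^j_t-x_0|/\epsilon$ is of order at most $a^{3/2}$ in probability. Since $\phi$ is continuous,
\[
\EE\big|\beta_\epsilon(X^j_t)\phi((X^1_t-X^j_t)/\epsilon)-\phi(0)\big|=o(1).
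\]
By \eqref{eq:quot}, $\xi^1_t\cdot e_1$ is then within $o(1)$ in $L^1$ of $\frac{\phi(0)}{\phi(0)+\epsilon^{d+1}}\frac1N\sum_js_j$. For $j\ne1$ we have $\EE[\varphi(Z^1_t)s_j]=o(1)$, so
\[
\EE[\varphi(Z^1_t)\xi^1_t\cdot e_1]\le\tfrac2{3N}+o(1)\le\tfrac13+o(1).
\]
For $a$ small, \eqref{eq:test} gives $\mathcal H_1\ge c\epsilon^{2/3}$.

\subsection{The condition $N\epsilon^d\to\infty$}\label{sec:low2}

Here $\phi$ is any mollifier satisfying A-(ii). We build a dilute region in which most particles have no neighbor. Let $\Oo,\Oo'\subset\Dd$ be disjoint closed balls, with $2R\epsilon_0<\operatorname{dist}(\Oo,\Oo')$. Let $\nu_0$ be uniform on $\Oo'\times\{|u|\le1\}$, and take
\[
\mu_0=(1-\theta)\nu_0+\theta\nu_1,\qquad0<\theta\le a\eta,\qquad0<t\le t_0:=a\log^{-1/3}(2/\theta).
\]
The density of $\mu_0$ lies between two positive multiples of a Gaussian function of $u$, so it satisfies the hypotheses of \cite{BJ18}. Let $b=\psi(v_1)e_1$, where $\psi\not\equiv0$ is smooth, takes values in $[0,1]$ and vanishes on $(-\infty,0]$. Let $\varphi\not\equiv0$ be smooth, with values in $[0,1]$ and compact support in $\Oo\times\{u_1<0\}$.

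Give each particle the label $0$ or $1$ of the component from which it is drawn. Call a particle with label $0$ an \emph{intruder} if it is within $R\epsilon$ of $\Oo$ at time $t$. An intruder has moved a fixed distance before its first reflection. Until that reflection, its displacement is at most $t+t^2/2+\sigma t\sup_{s\le t}|W_s|$. So this event has probability at most $Ce^{-c/t^3}=o(1)\theta$, both for the particles and for the nonlinear process.

For label $1$, we use the short-time bound and Proposition \ref{prop:known}. It follows that, on $\Oo\times\er^d$, both $\rho_t$ and the density of $Z^1_t$ are within $o(1)\theta$ of $\theta\nu_1$ in $L^1$. By \eqref{eq:quot}, for $Y=Z_t$ and for $Y=Z^1_t$,
\begin{equation}\label{eq:dilute1}
\EE[\varphi(Y)B[Y;\rho_t]\cdot e_1]=\theta(c_1+o(1)),\qquad\EE\,\varphi(Y)^2\le2\theta,\qquad c_1=\nu_1(\varphi)\int\psi(u_1)\,d\nu_1>0 .
\end{equation}

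Next, condition on the labels, and let $n_1$ particles have label $1$. Let $G$ count those among them that have another particle with label $1$ within $2R\epsilon$ at time $t$. Moving one particle changes $G$ by at most a dimensional constant, since a ball of radius $2R\epsilon$ contains a bounded number of $2R\epsilon$-separated points. For independent driftless particles, $G$ has mean at most $Cn_1(n_1-1)\epsilon^d$, and the bounded differences inequality gives $\log\EE e^{\lambda(G-\EE G)}\le C\lambda^2n_1$. By \eqref{eq:info} and the short-time bound, the conditional mean of $G$ in the interacting system is at most $Cn_1(n_1-1)\epsilon^d+Cn_1\sqrt t$. Since $N\theta\epsilon^d\le a$,
\[
\EE G\le C(N^2\theta^2\epsilon^d+N\theta\sqrt t)=o(1)N\theta .
\]

An intruder is within $R\epsilon$ of at most one particle with label $1$ that is not counted in $G$. So the number of particles in $\Oo$ that have a neighbor within $R\epsilon$ is at most $G$ plus twice the number of intruders. Its mean is $o(1)N\theta$. If particle $1$ has no such neighbor and $\varphi(Z^1_t)\ne0$, then $\xi^1_t=\ww_{11}b(U^1_t)=0$. By exchangeability,
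\begin{equation}\label{eq:dilute2}
\EE[\varphi(Z^1_t)|\xi^1_t|]=o(1)\theta .
\end{equation}
Fix $a$ small and take $\theta=a\eta$. Then \eqref{eq:test}, \eqref{eq:dilute1} and \eqref{eq:dilute2} give $\mathcal H_1\ge c\,\eta\log^{-1/3}(2/\eta)$. With Section \ref{sec:low1} and \eqref{eq:chain}, this proves the lower bound on $\mathcal H_k$.

For (a), pass to a subsequence along which $\eta\ge\eta_0>0$, and fix $\theta=a\eta_0$. Let $F(x,u)=\int_{-\infty}^{u_1}\varphi(x,s,u_2,\dots,u_d)\,ds$. This function vanishes near the wall and the drifts are parallel to $e_1$. So, for either process, with $\xi$ its drift,
\[
\EE\Big[F(Z_{t_0})-F(Z_0)-\int_0^{t_0}\Ll F(Z_t)\,dt\Big]=\int_0^{t_0}\EE[\varphi(Z_t)\,\xi_t\cdot e_1]\,dt .
\]
The right-hand side is at least $\frac23c_1\theta t_0$ for the nonlinear process, and at most $\frac13c_1\theta t_0$ for particle $1$. Weak convergence would force the left-hand sides to converge, because $\Ll F$ is continuous with linear growth, second moments are bounded, and $\PP$ has no fixed time of discontinuity. This proves (a).

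\subsection{The term $(N\epsilon^d)^{-1}$}

Assume the hypotheses of (b). It remains to show $\mathcal H_N\ge c\eta$. If $N\epsilon^{d+1}>1$, then $\eta<\epsilon$ and Section \ref{sec:low1} suffices. So let $N\epsilon^{d+1}\le1$. Take $\mu_0=\nu_1$ and $b=\sgn(v_1)e_1$. By Proposition \ref{prop:known} and uniqueness, $\PP$ is the driftless law and $B[\cdot;\rho_t]=0$. Let $\ent=\frac1NH(\PP^{\epsilon,N}_N|\PP^{\otimes N})$. We may assume $\ent\le1/100$.

Fix $t$. Let $\mathbf s=(\sgn(U^j_t\cdot e_1))_j$ and $A=(\beta_\epsilon(X^i_t)\ww_{ij})_{ij}$, so that $\sum_i|\xi^i_t|^2\ge|A\mathbf s|^2$. The row sums of $A$ are at most $1$ and its column sums are bounded by Lemma \ref{lem:stone}. Hence $\|A\|_{\rm op}\le C$.

Under $\rho_t^{\otimes N}$, the $s_j$ are independent symmetric signs, independent of the positions. For such signs and a fixed matrix $\Sigma$, the Hanson--Wright bound \cite[proof of Theorem 1.1]{RV} states that
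\[
\log\EE\,e^{\lambda(\mathbf s^\top\Sigma\mathbf s-\operatorname{tr}\Sigma)}\le C\lambda^2\|\Sigma\|_{\rm HS}^2\qquad\text{for }|\lambda|\le c/\|\Sigma\|_{\rm op}.
\]
We apply it conditionally on the positions, with $\Sigma=A^\top A$. Since $\|\Sigma\|^2_{\rm HS}\le C\|A\|^2_{\rm HS}$, there is a constant $\lambda>0$ such that $\exp(\lambda(\frac12\|A\|^2_{\rm HS}-|A\mathbf s|^2))$ has mean at most $1$ under $\rho_t^{\otimes N}$. By \eqref{eq:info} and exchangeability, in the particle system,
\begin{equation}\label{eq:HW}
\EE|\xi^1_t|^2\ge\frac12\EE\sum_jA_{1j}^2-\frac\ent\lambda .
\end{equation}

Let $I$ be one of the sets $I_1,I_2$ used in \eqref{eq:split}, and let $n_I(x)=\#\{j\in I:|X^j_t-x|\le R\epsilon\}$. We always have $\int n_I(x)dx\le CN\epsilon^d\le C/\eta$. By \eqref{eq:decouple} and Markov's inequality, the event $\{n_I(X^1_t)>\ell/\eta\}$ has probability at most $C/\ell+4\ent$. Likewise, $\{\varsigma(X^1_t)\le\epsilon\}$ has probability at most $C\epsilon+4\ent$.

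Choose $\ell$ large and $\epsilon_0$ small. With probability at least $1/2$, we then have $\beta_\epsilon(X^1_t)=1$, and the first row of $A$ has at most $2+2\ell/\eta$ nonzero entries. The sum of this row is then at least $\phi(0)/(\phi(0)+1)$, so $\sum_jA_{1j}^2\ge c\eta$ by the Cauchy--Schwarz inequality. Integrating \eqref{eq:HW} in time and using \eqref{eq:girsanov}, we get $2\sigma^2\ent\ge T(c\eta-\ent/\lambda)$. Thus $\ent\ge c\eta$. \qed

\section{Proof of Theorem \ref{thm:linear}}

For $m\ge1$, let $b_m=b\1_{\{|b|\le m\}}$. Let $\PP^{(m)}$ be the solution for the kernel $b_m$ given by Theorem \ref{thm:main}, with densities $\rho^m_t$ and drift $V_m$. We compare every other law with $\PP^{(m)}$. Constants do not depend on $m$.

\subsection{The truncation error}

Under $\PP^{(m)}$, the conditional Jensen inequality gives $\|V_m(t,Z_t)\|_p\le2L(1+\|U_t\|_p)$ for $p\ge2$. Reflections preserve $|U|$, so It\^o's formula gives
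\[
\frac d{dt}\|U_t\|_p^2\le2\|U_t\|_p\|V_m(t,Z_t)\|_p+\sigma^2(p+d-2)\le C(\|U_t\|_p^2+p).
\]
Hence $\|U_t\|_p\le C\sqrt p$ on $[0,T]$. In particular, Proposition \ref{prop:reg} applies uniformly in $m$.

Let $\ell(u)=2L(1+|u|)$ and $\ell_\lambda=\ell\1_{\{\ell>\lambda\}}$, for $1\le\lambda\le m$. The Gaussian tail bound just obtained yields
\begin{equation}\label{eq:tail}
\int e^{c\ell_\lambda(u)^2}\rho^m_t(z)\,dz\le1+Ce^{-c\lambda^2}.
\end{equation}
Let $b'$ be $b$ or $b_l$ with $l\ge m$, and let $B'$ be the corresponding drift \eqref{eq:B}. Both $|b'-b_\lambda|$ and $|b_m-b_\lambda|$ are at most $\ell_\lambda(u)+\ell_\lambda(v)$. We claim that, for every probability density $\nu$,
\begin{equation}\label{eq:trunc}
\int\big|B'[z;\nu]-V_m(t,z)\big|^2\nu(z)\,dz\le C\lambda^2H(\nu|\rho^m_t)+Ce^{-c\lambda^2}.
\end{equation}
Indeed, the contribution of $b_\lambda$ is bounded by \eqref{eq:stab}. The remainder is at most
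\[
2\ell_\lambda(u)+\bar\ell_\lambda[x;\nu]+\bar\ell_\lambda[x;\rho^m_t],
\]
where $\bar\ell_\lambda[x;\nu]$ is the conditional mean of $\ell_\lambda$ given $x$ under $\nu$. By Jensen's inequality, $\int\bar\ell_\lambda[\cdot;\nu]^2\nu\le\int\ell_\lambda^2\,\nu$, and \eqref{eq:tail} also holds with $\bar\ell_\lambda[\cdot;\rho^m_t]$ in place of $\ell_\lambda$. The last bound in \eqref{eq:info} then controls the mean square of each of the three terms by $C(H(\nu|\rho^m_t)+e^{-c\lambda^2})$. This proves \eqref{eq:trunc}.

The same decomposition applies to the particle system, with Proposition \ref{prop:drift} in place of \eqref{eq:stab}. The term $\bar\ell_\lambda[x;\nu]$ becomes $\sum_j\ww_{1j}\ell_\lambda(U^j)$. By Jensen's inequality, exchangeability and Lemma \ref{lem:stone},
\[
\EE\Big(\sum_j\ww_{1j}\ell_\lambda(U^j)\Big)^2\le\frac1N\EE\sum_{i,j}\ww_{ij}\ell_\lambda(U^j)^2\le C\,\EE\,\ell_\lambda(U^1)^2 .
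\]
The tail terms thus involve only the law of $Z^1_t$, whose entropy is controlled by \eqref{eq:chain}.

\subsection{The limit as $m$ tends to $\infty$}

We treat two cases together.
\begin{itemize}
\item $\ent(t)=H_t(\QQ|\PP^{(m)})$, where $\QQ$ is a square integrable solution of \eqref{eq:model} for the kernel $b'$. Here we set $\varrho=0$.
\item $\ent(t)=\frac1NH_t(\PP^{\epsilon,N}_N|(\PP^{(m)})^{\otimes N})$. Here we set $\varrho(t)=\Theta(\epsilon t^{-3/2})+\epsilon^{2/3}+\eta$.
\end{itemize}
By \eqref{eq:girsanov}, $\ent$ is finite and absolutely continuous, with $\ent(0)=0$. The estimates above give, for almost every $t$,
\begin{equation}\label{eq:osgood}
\ent'(t)\le C_0\lambda^2(\ent(t)+\varrho(t))+C_0e^{-c_0\lambda^2},\qquad1\le\lambda\le m .
\end{equation}
The choice $\lambda=1$ shows that $\ent\le C$.

Let $\bar\varrho=\int_0^T\varrho\,dt+e^{-c_0m^2}$ and $\tau=c_0/(2C_0)$. Fix $t$ and let $y=\ent(t)+\bar\varrho$. If $y\le e^{-c_0}$, choose $\lambda\in[1,m]$ with $e^{-c_0\lambda^2}=y$. Then $e^{C_0\lambda^2\tau}=y^{-1/2}$, and Gronwall's lemma gives
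\[
\ent((t+\tau)\wedge T)\le Cy^{1/2}\log(1/y)\le Cy^{1/3}.
\]
If $y>e^{-c_0}$, the bound $Cy^{1/3}$ holds because $\ent\le C$. Iterating from $t=0$, we obtain
\begin{equation}\label{eq:power}
\ent(T)\le C\bar\varrho^{\,\gamma_0},\qquad\gamma_0=3^{-\lceil T/\tau\rceil}.
\end{equation}

In particular, $H(\PP^{(l)}|\PP^{(m)})\le Ce^{-c_0\gamma_0m^2}$ for $l\ge m$. So $\PP^{(m)}$ converges in total variation to a law $\PP$, and by lower semicontinuity $H(\PP|\PP^{(m)})$ obeys the same bound. The law $\PP$ is carried by reflected paths and has Gaussian velocity tails and densities $\rho_t$. By \eqref{eq:trunc} with $\nu=\rho_t$ and $\lambda=m$,
\[
\EE_\PP\int_0^T\big|B[Z_t;\rho_t]-V_m(t,Z_t)\big|^2dt\longrightarrow0 .
\]
Under $\PP^{(m)}$, the process $\sigma^{-1}(U_t-U_0-K_t-\int_0^tV_m(s,Z_s)ds)$ is a Brownian motion for the canonical filtration. The two convergences allow us to pass to the limit in this property, so $\PP$ solves \eqref{eq:model}.

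Any square integrable solution $\QQ$ satisfies $H(\QQ|\PP^{(m)})\to0$ by \eqref{eq:power}, and therefore equals $\PP$. Finally, for the particle system, $\int_0^T\varrho\,dt\le C(\epsilon^{2/3}+\eta)$. Letting $m\to\infty$ in \eqref{eq:power}, and using lower semicontinuity and \eqref{eq:chain}, gives the result with $\gamma=2\gamma_0/3$. \qed

\appendix
\section{Appendix}

\subsection{Proof of Corollary \ref{cor:girsanov}}

A confined process is a fixed non-anticipating function of $Z_0$ and of $\tilde W=W+\sigma^{-1}\int_0^\cdot\xi_s\,ds$: one follows the free flight up to each hit and then reflects. Conversely, $\sigma\tilde W=U-U_0-K$. By Proposition \ref{prop:known}, this function is defined for Wiener-almost every path.

The statements on existence, uniqueness and entropy are therefore the classical ones for Brownian motion with drift. They follow from Girsanov's theorem and the innovation representation; see \cite[Chapter 7]{LS} and, for \eqref{eq:girsanov}, \cite[Lemma 4.4]{La23}. For the particle system with a kernel of linear growth, note that each $|U^i|/\sigma$ is a Bessel process under the driftless law. Novikov's condition then holds on short time intervals, conditionally on the initial data, and second moments are finite by Gronwall's lemma.

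The law of a confined process is absolutely continuous with respect to the driftless one, so it is enough to find the density when $\xi=0$. Almost surely, there is a rational $s<t$ such that no hit occurs in $[s,t)$. Then $Z_{t^-}$ is the endpoint of the free flight started from $Z_s$. Each of these countably many endpoints has a density, hence so does $Z_{t^-}$. In particular, $X_t\in\Dd$ and $Z_t=Z_{t^-}$ almost surely. \qed

\subsection{Proof of Lemma \ref{lem:trace}}

Let $F\in W^{1,1}(\Dd)$. By the trace inequality on the surfaces $\{\varsigma=s\}$, we have $\int_{\{\varsigma\le\delta\}}|F|\le C\delta\|F\|_{W^{1,1}}$. The extension of $F$ by zero has bounded variation, so $\|F(\cdot-h)-F\|_{L^1(\er^d)}\le C|h|\,\|F\|_{W^{1,1}}$.

Apply both bounds to $F=(f|f|)(\cdot,u)$ and integrate in $u$. The lemma follows from the inequality $|a-a'|^2\le2\big|a|a|-a'|a'|\big|$ and from
\[
\int\|(f|f|)(\cdot,u)\|_{W^{1,1}}\,du\le\|f\|_2\big(\|f\|_2+2\|\nabla_xf\|_2\big).\qquad\qed
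\]

\end{document}
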